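# A short, computer-free proof of the 0.716 bound for online stochastic matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Shu and Yan proved that Poisson Online Correlated Selection (Poisson OCS) is 0.716-competitive for vertex-weighted online stochastic matching. Their proof uses an LP hierarchy and a computer solution of a family of differential equations. We prove the same per-vertex guarantee for the same algorithm, under a weaker hypothesis, by a first-moment argument that can be checked by hand. A small change in the sampling weights shortens the proof further and raises the ratio to 0.721. We also give a one-page proof of their 0.706 bound for edge weights with free disposal.

## 1. Introduction

### Model

There are finite sets $I$ of online types and $J$ of offline vertices, with edge weights $w_{ij}\ge0$. Vertices of type $i$ arrive during $[0,1]$ as independent Poisson processes of known rates $\lambda_i>0$. Each arrival must be matched or discarded at once. In the *vertex-weighted* problem, $w_{ij}=w_j$. With *free disposal*, an offline vertex may be matched repeatedly and earns its heaviest edge.

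The *Natural LP* of Huang and Shu [HS] maximizes $\sum w_{ij}x_{ij}$ over vectors $(x_{ij})\ge 0$ supported on the edges, subject to

$$\sum_j x_{ij}\le\lambda_i\quad(i\in I),\qquad \sum_{i\in T}x_{ij}\le 1-e^{-\lambda_T}\quad(j\in J,\ T\subseteq I), \tag{N}$$

where $\lambda_T=\sum_{i\in T}\lambda_i$. The edge probabilities of the optimal matching in hindsight satisfy (N), so the LP value bounds the expected optimum. The LP is solvable in polynomial time [HS]. This is the only result we import, and it is needed only for the running time.

Write $\rho_{ij}=x_{ij}/\lambda_i$ and $x_j=\sum_i x_{ij}<1$. Applying (N) to $T=\{i:\rho_{ij}>1/2\}$ gives

$$\Delta_j:=\sum_i(2x_{ij}-\lambda_i)^+\le \max_{\lambda\ge0}\,(2-2e^{-\lambda}-\lambda)=1-\ln2=:\delta. \tag{1}$$

Given priorities $\pi_k(t)\in(0,1]$, the *proportional rule* matches a type-$i$ arrival at time $t$ to an unmatched vertex $k$ with probability proportional to $\rho_{ik}\pi_k(t)$. It discards the arrival if all these numbers vanish. We use two choices:

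$$\text{Poisson OCS: }\ \pi_k(t)=\frac{e^{-t}}{e^{-tx_k}},\qquad\qquad \text{chord rule: }\ \pi_k(t)=\frac{e^{-t}}{1-x_k+x_ke^{-t}}.$$

The first is exactly the algorithm of [HSY], because the common factor $e^{-t}$ cancels. The second replaces $x\mapsto e^{-tx}$ by its chord on $[0,1]$.

### Previous results

For general arrival rates, the unweighted ratio rose from 0.702 [MOS] to 0.706 [JL] and 0.711 [HS]. Huang, Shu and Yan [HSY] proved that Poisson OCS matches every $j$ with probability at least $0.716x_j$, provided $(x_{ij})$ satisfies their *second-level Poisson Matching LP*. That LP consists of (N) and further constraints for pairs of offline vertices. From (N) alone they obtained 0.707. Their proof of 0.716 uses:

- differential inequalities for all subsets of $J$;
- a two-variable converse Jensen inequality for DR-submodular functions;
- a two-parameter family of differential equations, solved by computer at mesh $10^{-4}$.

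A later potential-function analysis of sampling without replacement gives 0.707 [HLLS].

Dütting, Feldman and Molina [DFM] recently determined the optimal unweighted ratio, $1-e^{1-e}\approx0.8206$, matching the upper bound of [CGPV]. Their guarantee also holds vertex by vertex. It rests on a duality theorem between matching and exponential scheduling, and, as they state, their algorithm is not polynomial-time. So it does not imply the theorem of [HSY]. To my knowledge, 0.716 is the best previous polynomial-time ratio, and [HSY] contains its only proof.

### What is new

**Theorem 1.** *Let $(x_{ij})$ satisfy (N), and let $j\in J$.*

*(a) The chord rule matches $j$ with probability at least $0.721\,x_j$.*

*(b) Poisson OCS matches $j$ with probability at least $0.716\,x_j$.*

*Hence, run on an optimal solution of the Natural LP, these are polynomial-time algorithms with competitive ratios at least $0.721$ and $0.716$ for unweighted and vertex-weighted matching.*

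Part (b) contains the main theorem of [HSY], since every second-level solution satisfies (N). It also shows that the second level is not needed. Part (a) improves the constant.

The proof uses none of the three ingredients listed above. The probability that $j$ stays unmatched is $\mathbf E e^{-H}$, where $H=\int d\mu/D$ and $D$ is *linear* in the indicators of the unmatched vertices. The harmonic mean $1/H$ is concave in $D$, and $m\mapsto e^{-1/m}$ is concave except near $0$. So we can essentially replace $D$ by its expectation, and correlations between vertices never need to be estimated.

Sections 2 and 3 prove (a). Section 4 adds one estimate to get (b). Section 5 gives a separate short proof of the other algorithmic theorem of [HSY]. We do not revisit their hardness results.

## 2. Three lemmas

### Freezing a vertex

Under a proportional rule, the set $U_t$ of unmatched vertices is a Markov chain. A vertex $k\in U$ leaves at rate

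$$h_k(t,U)=\sum_{i:\,x_{ik}>0}\frac{x_{ik}\,\pi_k(t)}{\sum_{l\in U}\rho_{il}\,\pi_l(t)}\ \ge\ x_k\pi_k(t).$$

The inequality holds because every denominator is at most 1. Also $h_k\le\lambda_I$.

Realize the chain with independent unit-intensity Poisson point processes $N_k$ on $[0,1]\times[0,\lambda_I]$: vertex $k$ leaves at the first point $(t,y)$ of $N_k$ with $y\le h_k(t,U_{t-})$. For $K\subseteq J$, let $U^K$ be the chain obtained by ignoring $N_k$ for all $k\in K$. Thus the vertices of $K$ never leave. We abbreviate $U^{\{j\}}$ to $U^j$.

**Lemma 2.** *For $k\notin K$,*

$$\Pr[k\in U^K_t]=\mathbf E\exp\Big(-\int_0^t h_k\big(\tau,U^{K\cup\{k\}}_\tau\big)\,d\tau\Big)\le\exp\Big(-x_k\int_0^t\pi_k(\tau)\,d\tau\Big).$$

*Proof.* The chains $U^K$ and $U^{K\cup\{k\}}$ agree until $k$ leaves the first. So $k\in U_t^K$ exactly when $N_k$ has no point under the graph of $\tau\mapsto h_k(\tau,U^{K\cup\{k\}}_{\tau-})$ on $[0,t]$. This graph is independent of $N_k$, which gives the equality. The inequality follows from $h_k\ge x_k\pi_k$. ∎

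### Replacing a denominator by its mean

**Lemma 3.** *Let $\mu$ be a finite nonzero measure. Let $D$ be a random function and $\bar D$ a deterministic one, both positive and bounded away from $0$ and $\infty$, with $\mathbf ED\le\bar D$ pointwise. Put*

$$H=\int\frac{d\mu}{D},\qquad A=\int\frac{d\mu}{\bar D},\qquad S=\int\frac{D}{\bar D^2}\,d\mu .$$

*(i) $\mathbf E[1/H]\le1/A$.*

*(ii) Let $0<G\le\min(A,1.28)$. If $G\le0.98$, or if $A-S\le0.98$ always, then $\mathbf Ee^{-H}\le e^{-G}$.*

*Proof.* We have $\mathbf ES\le A$, and $HS\ge A^2$ by Cauchy–Schwarz. This gives (i).

For (ii), let $u=G(1-S/A)$. Then $\mathbf Eu\ge0$ and $u\le\min\big(G,(A-S)^+\big)\le0.98$. Moreover,

$$H\ge\frac{GA}{S}=G+\frac{u}{1-u/G}\ge G+\frac{u}{1-u/1.28}\ge G-\ln(1-u).$$

For the last step, let $\varphi(u)=u/(1-u/1.28)+\ln(1-u)$. Its derivative has the sign of $u(0.9216-u)$. Since $\varphi(0)=0$ and $\varphi(0.98)>4-\ln50>0$, we have $\varphi\ge0$ on $(-\infty,0.98]$.

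Thus $e^{-H}\le e^{-G}(1-u)$. Take expectations. ∎

### Using the LP

The next lemma is a case of the converse Jensen inequality of [HS]. We prove it by the classical majorization argument.

**Lemma 4.** *For $0\le\sigma<1$,*

$$\sum_i\frac{x_{ij}}{1-(1-\rho_{ij})\sigma}\ \ge\ \int_0^{x_j}\frac{dr}{1-r\sigma}.$$

*Proof.* The function $g(\rho)=\rho/(1-(1-\rho)\sigma)$ is increasing and concave, with $g(0)=0$.

Lay the types along $[0,\infty)$ as consecutive intervals of lengths $\lambda_i$, in decreasing order of $\rho_{ij}$. Let $p=\rho_{ij}$ on the interval of $i$, and $p=0$ after the last interval. Let $q(y)=e^{-y}$ for $y\le-\ln(1-x_j)$, and $q=0$ afterwards. Substituting $r=1-e^{-y}$, the claim becomes $\int g(p)\ge\int g(q)$.

Both $p$ and $q$ have integral $x_j$. At each interval endpoint $v$, (N) gives $\int_0^vp\le\min(x_j,1-e^{-v})=\int_0^vq$, so $\int_v^\infty(p-q)\ge0$. The step function $g'(p)$ is nonnegative and nondecreasing, so it is a nonnegative combination of the indicators of these rays $[v,\infty)$. By concavity,

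$$\int\big(g(p)-g(q)\big)\ge\int g'(p)\,(p-q)\ge0. \qquad ∎$$

## 3. The main estimate

We use the estimate with two sets of parameters $(L,\Gamma,a)$, one for each part of Theorem 1. Put

$$s(t)=1-e^{-L(t)},\qquad \bar s=\int_0^1s(t)\,dt,\qquad \eta=\int_0^1\frac{L(t)}{1-e^{-L(t)}}\,dt .$$

| | $L(t)$ | $\Gamma$ | $a$ | $\bar s$ | $\eta$ | $-\ln(1-\Gamma)$ |
|---|---|---|---|---|---|---|
| (a) | $t$ | $0.721$ | $1.32$ | $1/e$ | $\ge1.2775$ | $1.2765\ldots$ |
| (b) | $t-t^2/12$ | $0.716$ | $1.3$ | $\ge0.34$ | $\ge1.2602$ | $1.2587\ldots$ |

The bounds on $\eta$ come from the alternating-series estimate $\frac{y}{1-e^{-y}}\ge1+\frac y2+\frac{y^2}{12}-\frac{y^4}{720}$ on $[0,1]$, together with $L^4\le t^4$. This gives $1+\frac14+\frac1{36}-\frac1{3600}$ in row (a) and $1+\frac{17}{72}+\frac{211}{8640}-\frac1{3600}$ in row (b). In row (b) we also have $s(t)\ge1-e^{-t}-t^2/12$, so $\bar s\ge\frac1e-\frac1{36}>0.34$.

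By substitution, both rows satisfy

$$\frac54\le-\ln(1-\Gamma)\le\min(\eta,1.28),\qquad \frac1{ea}\le1-\Gamma,\qquad a-1+\frac{1-1/a}{\bar s}\le0.98. \tag{2}$$

**Proposition 5.** *Fix a row of the table and a vertex $j$ with $x:=x_j>0$. Suppose that for all $k\ne j$ and $t\in[0,1]$,*

$$\frac{\pi_k(t)}{\pi_j(t)}\,\Pr[k\in U^j_t]\le1-x\,s(t). \tag{3}$$

*Then $j$ is matched with probability at least $\Gamma x$.*

*Proof.* Let $\mu$ be the measure $x_{ij}\,dt$ on $\{i:x_{ij}>0\}\times[0,1]$. Its total mass is $x$. Define

$$D(i,t)=\sum_{k\in U^j_t}\rho_{ik}\frac{\pi_k(t)}{\pi_j(t)}\ \ge\rho_{ij},\qquad \bar D(i,t)=1-(1-\rho_{ij})\,x\,s(t)\ \le1 .$$

By (3) and $\sum_{k\ne j}\rho_{ik}\le1-\rho_{ij}$, we have $\mathbf ED\le\bar D$. Define $H,A,S$ as in Lemma 3. By Lemma 2 with $K=\emptyset$, the vertex $j$ stays unmatched with probability $\mathbf Ee^{-H}$. We must show that $\mathbf Ee^{-H}\le e^{-G}$, where $G=-\ln(1-\Gamma x)$.

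**Step 1: $A\ge G$.** We show that $x+(\eta-1)x^5$ lies between them. By Lemma 4,

$$A\ge\int_0^1\!\!\int_0^x\frac{dr\,dt}{1-rx\,s(t)}=x+\sum_{n\ge1}b_nx^{2n+1},\qquad b_n=\frac1{n+1}\int_0^1s(t)^n\,dt .$$

Here $\sum b_n=\eta-1\ge\frac14$ and $\sum(n+1)b_n=\int_0^1(e^{L}-1)\,dt\le e-2<\frac34$. So the mean of $n$ under the weights $b_n$ is less than 2. Since $n\mapsto x^{2n+1}$ is convex and decreasing, Jensen's inequality gives $A\ge x+(\eta-1)x^5$.

Next, $G=\sum_{n\ge1}\Gamma^nx^n/n$. We have $x^n\le x^5+\frac{(5-n)^+}{4}(x-x^5)$, by convexity in $n$ when $n\le5$ and trivially otherwise. With (2), this gives

$$G\le\eta x^5+\Big(\Gamma+\frac{3\Gamma^2}8+\frac{\Gamma^3}6+\frac{\Gamma^4}{16}\Big)(x-x^5)\le x+(\eta-1)x^5,$$

because the coefficient of $x-x^5$ is below $0.996$ for $\Gamma\le0.721$.

**Step 2: the case $A\ge ax$.** Concavity of $1-e^{-y}$ and the bound $e^y\ge ey$ give

$$1-e^{-H}\ge x\big(1-e^{-H/x}\big)\ge x\Big(1-\frac{x}{eH}\Big).$$

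By Lemma 3(i) and (2), the expectation is at least $x(1-\frac1{ea})\ge\Gamma x$.

**Step 3: the case $A<ax$.** Let $\kappa=\sum_ix_{ij}(1-\rho_{ij})$. By Cauchy–Schwarz,

$$x^2\le A\int\bar D\,d\mu=Ax(1-\kappa\bar s),$$

so $\kappa\le(1-1/a)/\bar s$. Since $D\ge\rho_{ij}$ and $\bar D\le1$, we always have $S\ge x-\kappa$. Hence $A-S\le a-1+\kappa\le0.98$ by (2). Also $G\le\min(A,1.28)$ by Step 1 and (2). Lemma 3(ii) now gives $\mathbf Ee^{-H}\le e^{-G}$. ∎

**Proof of Theorem 1(a).** For the chord rule, $x_k\int_0^t\pi_k=-\ln(1-x_k+x_ke^{-t})$. Lemma 2 therefore gives

$$\pi_k(t)\Pr[k\in U^j_t]\le e^{-t}=\pi_j(t)\big(1-x_j(1-e^{-t})\big).$$

This is (3) for row (a). ∎

## 4. The original weights

In this section $\pi_k(t)=e^{-(1-x_k)t}$.

**Lemma 6.** *For $k\ne j$ and $0<t\le1$, we have $\Pr[k\in U^j_t]\le e^{-x_kt+t^2/12}$.*

*Proof.* Since $\pi_l(\tau)\ge1-(1-x_l)\tau$, Lemma 2 gives, for every $K$ and $l\notin K$,

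$$\Pr[l\in U^K_t]\le \exp\big(-x_lt+x_l(1-x_l)t^2/2\big). \tag{4}$$

This settles the case $x_k\le1/6$. Now let $z:=x_k>1/6$, and freeze both $j$ and $k$. By Lemma 2, $\Pr[k\in U^j_t]=\mathbf E\exp(-\int d\mu/D)$, where $\mu$ is $x_{ik}\,d\tau$ on $\{i:x_{ik}>0\}\times[0,t]$ and

$$D(i,\tau)=\sum_{l\in U^{\{j,k\}}_\tau}\rho_{il}\frac{\pi_l(\tau)}{\pi_k(\tau)}.$$

For $l\ne j,k$, (4) gives $\pi_l(\tau)\Pr[l\in U_\tau^{\{j,k\}}]\le e^{-\tau+\tau^2/8}\le\pi_k(\tau)$. Also $\pi_j\le1$. Writing $y=(1-z)\tau<1$ and $c_i=\max(\rho_{ij},\frac12)$, we get

$$\mathbf ED\le1+\rho_{ij}(e^y-1)\le1+\frac{c_iy}{1-y/2}\le\frac1{1-c_iy}=:\bar D .$$

If $\rho_{ij}>\frac12$ then $\rho_{ik}<\frac12$. So by (1),

$$\sum_ix_{ik}c_i=\frac z2+\sum_i\rho_{ik}\Big(x_{ij}-\frac{\lambda_i}2\Big)^+\le\frac z2+\frac\delta4 .$$

Since $(1-z)(z+\delta/2)\le(1+\delta/2)^2/4<1/3$, it follows that

$$\int\frac{d\mu}{\bar D}\ge zt-(1-z)\Big(z+\frac\delta2\Big)\frac{t^2}4\ge zt-\frac{t^2}{12}.$$

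Apply Lemma 3(ii) with $G=zt-t^2/12\in(0,\frac{11}{12}]$. ∎

**Proof of Theorem 1(b).** Let $x=x_j>0$. By Lemma 6, the left side of (3) is at most $e^{-xt+t^2/12}$.

If $x<1/3$, take $\mu$ and $D$ as in Proposition 5. Then $\mathbf ED\le e^{1/12}<10/9$. Lemma 3(ii) with $\bar D=10/9$ and $G=0.9x$ shows that $j$ is matched with probability at least $1-e^{-0.9x}\ge0.9x(1-0.45x)\ge0.765x$.

If $x\ge1/3$, then (3) for row (b) follows from

$$e^{-xt+t^2/12}\le1-x+xe^{-t+t^2/12}.$$

The left side is convex in $x$, the right side is affine, and they agree at $x=1$. So it suffices to check $x=1/3$, where the claim follows from

$$3e^{-t/3}-e^{-t}\le\Big(3-t+\frac{t^2}6\Big)-\Big(1-t+\frac{t^2}3\Big)=2-\frac{t^2}6\le2e^{-t^2/12}.$$

Proposition 5 completes the proof. ∎

## 5. Edge weights with free disposal

We recall *Top Half Sampling* [HSY]. Let $v_j$ be the largest weight matched to $j$ so far, initially 0. The *margin* of edge $ij$ is $m_{ij}=(w_{ij}-v_j)^+$. For each type $i$, lay its neighbors along $[0,\lambda_i)$ as intervals of lengths $x_{ij}$, in decreasing order of current margin. Fill the remainder with a dummy of margin 0. A type-$i$ arrival draws $\theta$ uniformly from $[0,\lambda_i/2)$ and is matched to the vertex at position $\theta$.

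**Theorem 7** ([HSY]). *Suppose $\sum_jx_{ij}\le\lambda_i$, $x_j\le1$ and $\Delta_j\le\delta$ for all $i,j$; all three follow from (N). Let $W=\sum w_{ij}x_{ij}$. The expected reward of Top Half Sampling is at least*

$$\Big(1-\frac1{1-\ln2}\Big(\frac1{2e}-\frac{\ln2}{e^2}\Big)\Big)W\ \ge\ 0.706\,W .$$

We reach the same differential inequality as [HSY]. One pairing argument replaces their two auxiliary inequalities and their integration over weight levels.

*Proof.* Fix the current state. For each $i$ and $\theta<\lambda_i/2$, form a pair whose *first* entry is the vertex at $\theta$ and whose *second* entry is the vertex at $\theta+\lambda_i/2$. Give the pairs the measure $2\,d\theta$, which is the rate at which they are drawn.

Let $P_j$ be the set of pairs with first entry $j$. Counted with multiplicity, the pairs containing $j$ have measure $2x_j\le2$. Those containing $j$ twice have measure $\Delta_j$. Hence $P_j$ has measure at most $2-\Delta_j$.

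Let $Y_j$ be the integral over $P_j$ of the first margin. Let $Z_j$ be the integral over $P_j$ of the first margin minus the second, so that $0\le Z_j\le Y_j$. Reward accrues at rate $Y=\sum_jY_j$. With $X=\sum x_{ij}m_{ij}$, we have

$$\sum_jZ_j=2(Y-X),\qquad X\ge W-\sum_jv_j .$$

Suppose an arrival raises $v_j$ by $m$. We claim that $Y$ falls by at most $Z_j+\Delta_jm$. To see this, select the second position of every pair in $P_j$ and the first position of every other pair. At the old margins this selection loses $Z_j$. It uses $j$ only in pairs containing $j$ twice, so the change of margins loses at most $\Delta_jm$ more. The selection covers half of each $[0,\lambda_i)$, and the re-sorted top half is at least as good. This proves the claim.

Integrating the claim over all pairs, $Y$ falls at expected rate at most

$$\sum_j\big(\Delta_jY_j+(2-\Delta_j)Z_j\big)\le\sum_j\big(\delta Y_j+(2-\delta)Z_j\big)=(2+\beta)Y-2\beta X,$$

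where $\beta=2-\delta$.

Let $R(t)=W-\mathbf E\sum_jv_j$ at time $t$. Then $R\le\mathbf EX$ and $R'=-\mathbf EY$. There are finitely many states and the jump rates are bounded, so $R'$ is Lipschitz. The last display gives, almost everywhere,

$$(R'+2R)'\le-\beta\,(R'+2R).$$

At time 0 we have $R=W$ and $Y\ge X=W$. Hence $R'+2R\le We^{-\beta t}$, that is, $(e^{2t}R)'\le We^{\delta t}$. Integrating and using $e^\delta=e/2$,

$$R(1)\le\frac W{e^2}\Big(1+\frac{e^\delta-1}\delta\Big)=\frac W{1-\ln2}\Big(\frac1{2e}-\frac{\ln2}{e^2}\Big). \qquad ∎$$

## Sources of ideas

Weighting a vertex by the reciprocal of a bound on its survival probability comes from [G+] and [HSY]. The chord rule applies that principle to a different bound. Lemma 2 is the standard Feynman–Kac formula for a killed Markov chain, and a similar freezing device appears in [DFM, §2.2]. Pairing $\theta$ with $\theta+\lambda_i/2$ goes back to [MOS] and [JL], and underlies the type decomposition of [CHS]. Here the pairing is used only in the analysis.
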